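\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark:}}{\par\medskip}
\newcommand{\sd}{\mathit{sd}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\find}{\mathit{find}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}\textbf{#1}\end{center}#2\end{minipage}}\end{center}}

\begin{document}

\title{Low-High Orders by Cutting a Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does the dominator tree of a flow graph always have a low-high order?
Georgiadis and Tarjan proved that it does, that such an order certifies the
tree and yields two strongly independent spanning trees, and that all of these
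can be found in linear time. We give a short proof of their theorem. We cut an
arbitrary spanning tree into smaller and smaller pieces, which we keep in a
list. Two rules say where to cut and where to put each new piece. One of them
always applies, and every way of applying them ends in a low-high order. To
obtain linear time it suffices to sort the cuts by semi-dominator.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A certificate lets us trust the output of a program without trusting the
program. Someone must still produce the certificate, however, and the proof
that this can always be done may be far harder than the proof that the
certificate is sound. This has been the case for dominator trees.

Let $G=(V,A,s)$ be a \emph{flow graph}: a directed graph all of whose vertices
can be reached from $s$. We assume that $G$ has $n>1$ vertices and $m$ arcs,
none entering $s$. Vertex $u$ \emph{dominates} $v$ if no path from $s$ to $v$
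avoids $u$. Dominance is the ancestor relation of a tree $D$, the
\emph{dominator tree}. Lengauer and Tarjan~\cite{LT} showed how to compute $D$
in almost linear time, and linear time is now possible~\cite{BGKRTW}.

Suppose we are handed a tree $T$ on $V$, with root $s$ and parent function $t$,
and told that it is $D$. Tree $T$ has the \emph{parent property} if $x$ is a
descendant of $t(v)$ whenever $(x,v)\in A$. A \emph{preorder} of $T$ lists the
descendants of each vertex consecutively, beginning with the vertex itself. It
is a \emph{low-high order} if each $v\ne s$ either has an arc from $t(v)$, or
has both an arc from an earlier vertex and an arc from a later vertex that is
not a descendant of $v$. Two spanning trees of $G$ rooted at $s$ are
\emph{strongly independent} if for all $v$ and $w$, equal or not, the path from
$s$ to $v$ in one of the trees and the path from $s$ to $w$ in the other meet
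only in common dominators of $v$ and $w$. An arc is a \emph{bridge} if its head
cannot be reached from $s$ without it. The main theorem of Georgiadis and
Tarjan~\cite{GT12,GT15} has three parts.
\begin{itemize}
\item[(i)] $T=D$ if and only if $T$ has the parent property and a low-high
order. Given the order, both conditions can be checked in $O(m)$ time.
\item[(ii)] $G$ has two strongly independent spanning trees whose only common
arcs are bridges.
\item[(iii)] Tree $D$, a low-high order of it, and two such spanning trees can
be computed in $O(m)$ time.
\end{itemize}

The case in which all vertices other than $s$ are children of $s$ in $D$ is
older. Whitty~\cite{Whitty} proved that the two trees exist in this case,
Plehn~\cite{Plehn} and Cheriyan and Reif~\cite{CR} obtained them from a vertex
numbering, and Huck~\cite{Huck} gave an $O(nm)$-time construction of trees that
satisfy the condition for $v=w$.

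The hard part of the theorem is to construct the order. For general graphs
Georgiadis and Tarjan give two methods. Both start from $D$ and use an auxiliary
\emph{derived graph}. The first~\cite[Section~5]{GT12} expands a loop nesting
forest, routing a path through each loop and assigning pivot and test arcs to
the vertices. The second~\cite[Section~6]{GT12} builds two spanning trees from
semi-dominators and relative dominators, proves them independent by a long case
analysis, and then converts them into an order. Later work on maintaining
low-high orders~\cite{GKKL} builds on the second method.

We construct the order and $D$ together, from any spanning tree. The basic move
is to place a vertex between its tree parent and another of its predecessors.
This move is familiar from Tarjan's $st$-numbering algorithm for undirected
graphs~\cite{Tarjan86} and from~\cite{GT12}. Directed cycles make it hard to
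use, since the other predecessor may not have a place yet. Our observation is
that every vertex can be given a provisional place, that of its nearest placed
ancestor. A vertex then carries its unplaced descendants with it when it moves,
and cycles need no special treatment. Detaching a vertex in this way reverses
the contraction of a vertex into its parent, which Fraczak et al.~\cite{FGMT}
use to find dominators.

Four sections follow. Section~\ref{sec:certificate} shows that a low-high order
certifies the tree and gives the two spanning trees. Section~\ref{sec:cutting}
constructs the order. Together they prove (i) and (ii) from first principles.
Section~\ref{sec:linear} proves (iii) on a random-access machine, with the help
of two standard subroutines: the computation of semi-dominators, on which the
second method of~\cite{GT12} also relies, and disjoint set union on a fixed
tree. Section~\ref{sec:remarks} gives an application and a question.

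\section{Low-High Orders as Certificates}
\label{sec:certificate}

\subsection{Terminology}

Every vertex of a rooted tree $T$ counts as its own ancestor and descendant. We
write $T(u)$ for the set of descendants of $u$, $T[u,v]$ for the tree path from
$u$ to a descendant $v$, and $T(u,v]$ for this path without $u$. An arc
\emph{enters} a vertex set if its head is in the set and its tail is not.

\begin{lemma}
\label{lemma:entry}
A tree $T$ on $V$ rooted at $s$ has the parent property if and only if, for each
$u$, all arcs entering $T(u)$ end at $u$. In this case $u$ dominates every
vertex of $T(u)$.
\end{lemma}
\begin{proof}
Both conditions say that if $(x,v)\in A$, then $x$ is a descendant of every
proper ancestor of $v$. A path from $s$ to a vertex of $T(u)$ must enter $T(u)$
unless $u=s$, so it contains $u$.
\end{proof}

\subsection{Spanning Trees and Verification}

A preorder of $T$ is the order in which some depth-first traversal of $T$ first
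visits the vertices. Let $\pre(v)$ be the rank of $v$ in this order, and
$\post(v)$ its rank in the order in which the same traversal finishes the
vertices. Then
\begin{equation}
\label{eq:ancestor}
v\in T(u)\quad\Longleftrightarrow\quad
\pre(u)\le\pre(v)\ \text{ and }\ \post(u)\ge\post(v).
\end{equation}
Call an arc $(x,v)$ \emph{low} if $\pre(x)<\pre(v)$, and \emph{high} if
$\post(x)>\post(v)$. By~\eqref{eq:ancestor}, it is neither exactly when
$x\in T(v)$. An arc from $t(v)$ is both low and high, and an arc from a later
non-descendant is high. Thus in a low-high order each $v\ne s$ has a low
incoming arc and a high one. The following algorithm is essentially
Algorithm~1 of~\cite{GT12}; stating it in these terms shortens its proof.

\algbox{Algorithm 1: Construction of Two Spanning Trees}{%
For each $v\ne s$, put one low arc into $v$ in $B$ and one high arc into $v$ in
$R$. Use two different arcs if possible.}

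\begin{theorem}
\label{theorem:certificate}
Suppose $T$ has the parent property and a low-high order. Then $T=D$, and $B$
and $R$ are strongly independent spanning trees whose only common arcs are
bridges.
\end{theorem}
\begin{proof}
Since $\pre$ increases along the arcs of $B$ and $\post$ decreases along the
arcs of $R$, both are acyclic, and hence are spanning trees rooted at $s$.
Suppose $\pre(v)\le\pre(w)$, and let $u$ lie on both $B[s,v]$ and $R[s,w]$. Then
\[
\pre(u)\le\pre(v)\le\pre(w)\qquad\text{and}\qquad\post(u)\ge\post(w).
\]
Thus $w\in T(u)$ by~\eqref{eq:ancestor}, and $v\in T(u)$ because $T(u)$ is
consecutive in preorder. By Lemma~\ref{lemma:entry}, $u$ dominates $v$ and $w$.
This proves strong independence.

A dominator of $v$ lies on both $B[s,v]$ and $R[s,v]$, so the case $v=w$ shows
that it is an ancestor of $v$ in $T$. Lemma~\ref{lemma:entry} gives the
converse, so $T=D$. Finally, if $B$ and $R$ share $(x,v)$, then no other arc
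into $v$ is low or high. By Lemma~\ref{lemma:entry} no other arc enters $T(v)$,
so $(x,v)$ is a bridge.
\end{proof}

Given a parent function and a vertex order, one traversal from $s$, taking
children in the given order, confirms that we have a tree and a preorder of it
and computes $\pre$ and $\post$. By~\eqref{eq:ancestor}, constant time per arc
then suffices to check the parent property, to check that the order is low-high,
and to run Algorithm~1.

\section{Low-High Orders from an Arbitrary Spanning Tree}
\label{sec:cutting}

Let $F$ be any spanning tree of $G$ rooted at $s$, with parent function $f$. We
delete the arcs of $F$ one at a time. The remaining arcs form a forest; we call
the vertex sets of its trees \emph{blocks}, and we keep the blocks in a list.
The \emph{root} of a block is the root of its tree. To \emph{cut} a non-root
vertex $v$ is to delete $(f(v),v)$ from the forest. This divides the block of
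$v$ into a \emph{new part}, with root $v$, and an \emph{old part}, which
contains $f(v)$. The two parts take the place of the block in the list, so we
need only decide which of them comes first. Graph $G$ never changes.

\algbox{Algorithm 2: Construction of a Low-High Order by Cutting}{%
Start with the single block $V$. While some block $X$ has more than one vertex,
choose such a block and apply one of the following rules. Let $u$ be the root of
$X$.
\begin{description}
\item[Rule 1:] Some arc $(x,v)$ with $v\ne u$ enters $X$. Cut $v$, and put the
new part on the side of the old part that faces the block of $x$.
\item[Rule 2:] All arcs entering $X$ end at $u$. Cut each $v\in X$ with
$f(v)=u$, each time putting the new part after the old part.
\end{description}}

One of the two rules applies to any block with more than one vertex, and it
makes at least one cut. Hence the algorithm cuts each $v\ne s$ exactly once and
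ends with a list of single vertices, the \emph{final order}.
Figure~\ref{fig:example} gives an example.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{ll}
Step & List of blocks\\ \hline
Start & $\{1,2,3,4,5,6,7\}$\\
Rule 2, root $1$ & $\{1\}\ \{2,3,4,5,6,7\}$\\
Rule 1, arc $(1,4)$ & $\{1\}\ \{4,5,6,7\}\ \{2,3\}$\\
Rule 1, arc $(7,3)$ & $\{1\}\ \{4,5,6,7\}\ \{3\}\ \{2\}$\\
Rule 1, arc $(2,7)$ & $\{1\}\ \{4,5,6\}\ \{7\}\ \{3\}\ \{2\}$\\
Rule 1, arc $(7,5)$ & $\{1\}\ \{4\}\ \{5,6\}\ \{7\}\ \{3\}\ \{2\}$\\
Rule 2, root $5$ & $\{1\}\ \{4\}\ \{5\}\ \{6\}\ \{7\}\ \{3\}\ \{2\}$
\end{tabular}
\end{center}
\caption{\label{fig:example}A run of Algorithm~2 with $s=1$. Tree $F$ consists
of the path $1,2,3,4,5,6$ and the arc $(4,7)$; the four other arcs of $G$ appear
in the table. In $D$, vertex $6$ is a child of $5$ and vertices $2,3,4,5,7$ are
children of $1$.}
\end{figure}

Rule~2 leaves $u$ alone in its block, so it is applied at most once with root
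$u$. Let $X_u$ be the block to which it is applied, or $\{u\}$ if there is no
such block.

\begin{theorem}
\label{theorem:cutting}
In any run of Algorithm~2, $X_u=D(u)$ for all $u$, and the final order is a
low-high order of $D$.
\end{theorem}
\begin{proof}
Blocks are only ever divided in place. Therefore any two sets that occur as
blocks are disjoint or nested, each such set is consecutive in the final order,
and vertices in different blocks keep their relative order.

Each $X_u$ occurs as a block with root $u$, and $X_s=V$ since no arc enters $V$.
If $v\in X_u$ and $v\ne u$, then $X_v$ meets $X_u$ but omits $u$, so
$X_v\subset X_u$. Ordering the sets $X_u$ by inclusion thus gives a tree $T$
rooted at $s$ with $T(u)=X_u$ for all $u$. Rule~2 puts $u$ ahead of the rest of
$X_u$, so the final order is a preorder of $T$. All arcs entering $X_u$ end at
$u$, so $T$ has the parent property by Lemma~\ref{lemma:entry}.

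Now let $v\ne s$. If $v$ is cut by Rule~1 using $(x,v)$, then the new part,
which contains $X_v$, lies between the blocks of $x$ and $f(v)$. Hence one of
the arcs $(x,v)$ and $(f(v),v)$ comes from a vertex before $v$, and the other
from a vertex after all of $T(v)$. If $v$ is cut by Rule~2, then
$v\in X_{f(v)}$, so $f(v)$ is a proper ancestor of $v$ in $T$. Ancestors in $T$
are also ancestors in $F$, so $t(v)=f(v)$ and $(t(v),v)\in A$. The order is
therefore low-high, and $T=D$ by Theorem~\ref{theorem:certificate}.
\end{proof}

Together with Section~\ref{sec:certificate}, this proves parts (i) and (ii):

\begin{corollary}
A tree is the dominator tree if and only if it has the parent property and a
low-high order. Every flow graph has two strongly independent spanning trees
whose only common arcs are bridges.
\end{corollary}

\section{Low-High Orders in Linear Time}
\label{sec:linear}

Theorem~\ref{theorem:cutting} leaves us free to choose both $F$ and the sequence
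of cuts. We use this freedom to fix the sequence in advance, which makes the
rest of the computation off-line.

\subsection{A schedule from semi-dominators}

Let $F$ be a depth-first spanning tree. In this section we name the vertices
$1,\dots,n$ in the order the search discovers them, and ancestry refers to $F$.
The descendants of a vertex are numbered consecutively, and if $(x,v)\in A$ and
$x<v$ then $x$ is an ancestor of $v$~\cite{Tarjan72}. For $v\ne s$, the
\emph{semi-dominator} $\sd(v)$ is the least element of
\begin{equation}
\label{eq:sd}
\{x : (x,v)\in A,\ x<v\}\ \cup\
\{\sd(w) : w>v,\ (x,v)\in A\text{ for some }x\in F(w)\}.
\end{equation}
This is the recurrence of Lengauer and Tarjan~\cite[Theorem~4]{LT}. We use
nothing else about the values $\sd(v)$, so it can serve as their definition.
It gives $\sd(v)\le f(v)<v$.

\algbox{Algorithm 3: A Schedule for Algorithm 2}{%
For $u=1,\dots,n$, do the following.
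\begin{description}
\item[Step 1:] If $u$ is not alone in its block, apply Rule~2 to this block.
\item[Step 2:] Cut by Rule~1, in decreasing order, the vertices $v$ with
$\sd(v)=u\ne f(v)$.
\end{description}}

\begin{lemma}
\label{lemma:schedule}
Each rule applies when Algorithm~3 calls for it, and iteration $u$ cuts exactly
the vertices with semi-dominator $u$. Thus Algorithm~3 is a run of Algorithm~2.
\end{lemma}
\begin{proof}
We use induction on $u$. Before iteration $u$, the vertices that have been cut
are those with semi-dominator less than $u$. In particular $u$ is the root of
its block $X$. A child $v$ of $u$ has $\sd(v)\le u$, so it is in $X$ if and only
if $\sd(v)=u$. The iteration therefore cuts the stated vertices, provided the
rules apply.

For Step~1, let $(x,v)$ be an arc with $v\in X$, $v\ne u$, and $x\ne v$. We must
show $x\in X$. Since $v$ is uncut, $\sd(v)\ge u$. If $x<v$, then $x$ is an
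ancestor of $v$ and $x\ge\sd(v)\ge u$, so $x$ is on $F[u,v]$ and hence in $X$.
If $x>v$, let $a$ be the nearest ancestor of $x$ with $a\le v$. Since
$a\le v<x$, it is also an ancestor of $v$. Each $w$ on $F(a,x]$ exceeds $v$, so
$\sd(w)\ge\sd(v)\ge u$ by~\eqref{eq:sd}, and $w$ is uncut. Thus $x$ is in the
block of $a$. Taking $w$ to be the first vertex of $F(a,x]$ gives
$a=f(w)\ge\sd(w)\ge u$. Hence $a$ is on $F[u,v]$, and its block is $X$.

For Step~2, consider the moment when $v$ is to be cut, and let $(x,v)$ be an arc
that gives the minimum in~\eqref{eq:sd}. One possibility is $x=u$, and $u$ is
now alone in its block. The other is that $x$ has an ancestor $w>v$ with
$\sd(w)=u$. This $w$ has already been cut, in Step~1 or earlier in Step~2. The
root of the block of $x$ is then at least $w$, while the root of the block of
$v$ is less than $v$. Either way $(x,v)$ enters the block of $v$, and Rule~1
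applies.
\end{proof}

\subsection{Off-line maintenance of the blocks}

We need two published running times. First, the semi-dominators of all vertices
can be computed in $O(m)$ time; this is the first stage of the algorithm of
Buchsbaum et al.~\cite{BGKRTW}. Second, suppose the $n$ vertices of a given
rooted tree start in singleton sets. Let $\mathit{link}(v)$ unite the set of $v$
with that of its parent, and let $\find(x)$ return the topmost vertex of the set
containing $x$. Gabow and Tarjan~\cite{GabowTarjan} perform any sequence of $k$
such operations in $O(n+k)$ time on a random-access machine.

The blocks, as sets, depend only on which vertices have been cut, so we can find
them by undoing the cuts. Once their sizes are known, we represent the list by
storing at each root the interval of final positions that its block will occupy.
This use of intervals comes from~\cite[Section~4.2]{GT12}.

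\algbox{Algorithm 4: Off-Line Execution of the Schedule}{%
\begin{description}
\item[Step 1:] Compute $F$ and the semi-dominators. By a bucket sort, list the
vertices other than $s$ in the order Algorithm~3 cuts them. Vertex $v$ is cut by
Rule~2 if $\sd(v)=f(v)$, and by Rule~1 otherwise.
\item[Step 2:] Start with singleton sets, keeping the size of each set at its
topmost vertex. For each $v$, from the last cut to the first, record the size
$k(v)$ of its set and the vertex $p(v)=\find(f(v))$, and then do
$\mathit{link}(v)$. If $v$ is cut by Rule~1, scan its incoming arcs for an arc
$(x,v)$ with $\find(x)\ne p(v)$, and record $q(v)=\find(x)$.
\item[Step 3:] Give $s$ the interval $[1,n]$. For each $v$, from the first cut
to the last, transfer $k(v)$ positions from the interval of $p(v)$ to $v$.
Transfer the first $k(v)$ positions if $v$ is cut by Rule~1 and the interval of
$q(v)$ precedes that of $p(v)$; otherwise transfer the last $k(v)$.
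\end{description}}

\begin{theorem}
\label{theorem:linear}
The dominator tree, a low-high order, and two strongly independent spanning
trees whose only common arcs are bridges can be computed in $O(m)$ time.
\end{theorem}
\begin{proof}
The sets just after $\mathit{link}(v)$ are the blocks just before $v$ is cut.
Thus $k(v)$ is the size of the new part and $p(v)$ is the root of the old part.
For a cut by Rule~1, the arc $(x,v)$ exists by Lemma~\ref{lemma:schedule}, and
$q(v)$ is the root of the block of $x$. Step~3 therefore arranges the two parts
as the rules require. At the end each vertex holds one position, and by
Theorem~\ref{theorem:cutting} these positions form a low-high order of $D$.
Moreover, when the cuts with semi-dominator less than $u$ have been made, the
block of $u$ is $X_u=D(u)$, and we record the length of its interval. From a
preorder and the subtree sizes, one scan with a stack recovers $D$.

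Step~1 takes $O(m)$ time. Step~2 does $n-1$ links and $O(m)$ finds. Step~3 and
the recovery of $D$ take $O(n)$ time. Algorithm~1 then gives the two spanning
trees in $O(m)$ time.
\end{proof}

\begin{remark}
If each semi-dominator is supplied with an arc that gives the minimum
in~\eqref{eq:sd}, the proof of Lemma~\ref{lemma:schedule} shows that Step~2 can
use this arc without scanning. The order then costs only $O(n)$ additional time,
as in~\cite[Section~6]{GT12}.
\end{remark}

\section{An Application and an Open Problem}
\label{sec:remarks}

Algorithm~2 also gives an $O(m\log n)$-time certifying algorithm for dominators
that uses neither subroutine of Section~\ref{sec:linear}. We apply the
smaller-half technique of Even and Shiloach~\cite{ES}. Label each vertex with
its block, and store the root and the interval of each block. At a cut, traverse
the two parts in alternation until the smaller one is exhausted. This gives the
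sizes needed to divide the interval. Relabel the smaller part, scan its incident
arcs, and put in a queue those whose ends have just been separated. A vertex is
in the smaller part at most $\log_2 n$ times, which gives the time bound. To
choose the next step, remove an arc from the queue and apply Rule~1 to it unless
its head is already a root. When the queue is empty, every arc between blocks
ends at a root, so Rule~2 applies to any block with more than one vertex.

We do not know whether some choice of spanning tree and schedule allows
Algorithm~2 to run in linear time with data structures as plain as these.

\end{document}
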